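\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathcal Z}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\title[Generic nondegeneracy of central configurations]{Generic nondegeneracy of planar central configurations generated by small masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, for every number of bodies, each algebraic family of planar Newtonian central configurations that is obtained from the two-body problem by inserting small masses and continuing analytically is nondegenerate for generic masses. From three bodies on, so are all its libration points. The question whether the potential is a Morse function for almost all masses is thereby reduced to the question whether every family extends to a face of the mass simplex. We verify this condition for at most four bodies; in general it remains open. The proof exchanges the order in which masses tend to zero until two bodies can be removed simultaneously.
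\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $q_1,\dots,q_n$ be distinct points of the plane carrying masses $m_1,\dots,m_n>0$, with total mass $M$ and center of mass $c$. They form a \emph{central configuration} if, for some $\lambda>0$,
\begin{equation}\label{eq:cc}
\sum_{j\ne i}m_j\frac{q_i-q_j}{|q_i-q_j|^3}=\lambda(q_i-c),\qquad i=1,\dots,n .
\end{equation}
After a translation and a dilation we have $c=0$ and $\lambda=1$. The solutions are then the critical points of $G=U+I/2$, where $U$ is the Newtonian potential and $I$ is the moment of inertia. A solution is \emph{nondegenerate} if the kernel of the Hessian of $G$ consists only of the infinitesimal rotations.

Chazy \cite{Chazy} derived the finiteness of the number of central configurations from the assumption that all of them are nondegenerate. The assumption fails for special masses \cite{Palmore}, and two questions have taken its place. The first is Smale's sixth problem \cite{Smale98}, which asks for finiteness for all positive masses. The second asks whether, for almost all masses, all central configurations are nondegenerate; see \cite{Smale71,Palmore,Lectures}. This is the hypothesis under which Morse theory is used to count them.

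The first question has been answered for four bodies by Hampton and Moeckel \cite{HM}, and for five bodies outside a set of codimension two by Albouy and Kaloshin \cite{AK}. Liu and Liu \cite{LL5} removed that exceptional set, as did \cite{CT,Tomar5}, and Tomar \cite{Tomar6} has given a computer-assisted proof for six bodies. For arbitrary $n$ the following is now known.

\begin{theorem}[Liu--Liu \cite{LLN}; see also \cite{AM,Chandler}]
For every $n$ there is a nonzero polynomial in the masses outside whose zero set the number of planar central configurations is finite up to similarity.
\end{theorem}

This does not answer the second question, since an isolated solution can be degenerate. To our knowledge that question is open for every $n\ge5$. Its complex version is false already for three bodies, because the complex equations have a collinear equilateral solution \cite[p.~584]{AK}, which is degenerate for all masses. The closest earlier result is due to Xia \cite{Xia}. He inserted small masses one at a time at libration points, and obtained nondegeneracy when each mass is much smaller than the preceding one.

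We allow insertion to alternate with arbitrary analytic continuation in the masses. Call a mass vector \emph{generic} if its entries are algebraically independent over $\Q$. A \emph{family} is an irreducible component of the complex solution variety that has points with generic masses. A family is \emph{accessible} if it contains a collision-free point at which one mass is zero and the other bodies form a generic point of an accessible family. The recursion starts with the two-body problem, and at the first step we discard the collinear equilateral solutions. Precise definitions are given in Section~\ref{sec:setup}.

Thus the new body may be placed at any libration point of the preceding system, whatever the sizes of the preceding masses. Most of these libration points are not visible in Xia's construction: they appear in folds at finite masses and become complex when the masses are small.

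\begin{theorem}[Main theorem]\label{thm:main}
For every $n$, every accessible family of $n$ bodies is nondegenerate at all its points with generic masses. If $n\ge3$, all libration points of these configurations, real or complex, are nondegenerate as well.
\end{theorem}

A family is \emph{physical} if it contains a solution of \eqref{eq:cc} with generic positive masses. It \emph{reaches a face} if it contains a sequence of solutions of \eqref{eq:cc} along which one mass tends to zero and the others tend to a generic positive vector.

\begin{theorem}\label{thm:physical}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every physical family of at most four bodies is accessible. So is the family of every collinear central configuration, for any number of bodies.
\item Suppose that every physical family of $k$ bodies, $5\le k\le n$, reaches a face. Then, outside a proper algebraic set of masses, all planar central configurations of $n$ bodies are nondegenerate.
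\item For generic positive $m_1,\dots,m_4$ and all sufficiently small $m_5>0$, all planar central configurations of five bodies are nondegenerate.
\end{enumerate}
\end{theorem}

These results fall short of a complete answer to the second question. We do not prove that every physical family is accessible. A family whose real part stayed away from all faces of the mass simplex would escape our argument. We know no example of such a family.

The proof uses the complex coordinates and signed distances of \cite{AK,LL5}. Suppose that two masses of a family can vanish at the same collision-free point; we call this a \emph{corner}. A libration point then either stays away from one of the two bodies, so that induction applies, or lies on an isotropic line through each of them. In the second case it is nondegenerate by a direct estimate (Section~\ref{sec:corner}). The main work is to show that every accessible family of at least four bodies has a corner. Sections~\ref{sec:two} and~\ref{sec:three} treat the libration points of two and three bodies. In Section~\ref{sec:exchange} we show that a body inserted at the crossing of two isotropic lines can be made heavier than the two bodies that hold it there. Section~\ref{sec:completion} completes the induction, and Section~\ref{sec:physical} proves Theorem~\ref{thm:physical}.

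\section{Basic setup}\label{sec:setup}

We write $f\approx g$ when $f/g$ and $g/f$ are bounded, and $f\sim g$ when $f/g\to1$. Put $\omega=e^{2\pi\mathrm i/3}$.

\subsection{The complex equations}

Write $q_i=(z_i,w_i)\in\C^2$, $q_{ij}=q_i-q_j$, and similarly $z_{ij},w_{ij}$. Let $\Z_n$ be the variety of solutions of
\begin{equation}\label{eq:complex}
r_{ij}^2=z_{ij}w_{ij}\ne0,\qquad q_i=\sum_{j\ne i}m_jq_{ij}r_{ij}^{-3},
\end{equation}
with $r_{ij}=r_{ji}$, modulo the rotations $(z,w)\mapsto(tz,t^{-1}w)$. It can be identified with the slice $z_{12}=r_{12}$. The masses are complex variables with $M\ne0$, and \emph{individual masses may vanish}. Solutions of \eqref{eq:cc} are the points with positive masses, $w_i=\overline{z_i}$ and $r_{ij}>0$. We sometimes translate and rescale, which restores $c$ and $\lambda$ as in \eqref{eq:cc}. A condition such as $z\ne0$ then means that $z$ differs from the $z$ coordinate of $c$.

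A point of $\Z_n$ is \emph{generic} if its masses are generic. A \emph{family} is an irreducible component containing a generic point. A point is \emph{nondegenerate} if the linearization of \eqref{eq:complex} at fixed masses has only the rotations as solutions. Conservation of angular momentum makes one of the $2n$ force equations redundant. By the implicit function theorem, $\Z_n$ is therefore a holomorphic graph over mass space near a nondegenerate point. Such a point lies on a unique family, and that family has dimension $n$.

The generic points of a family of dimension $n$ are conjugate under the automorphisms of $\C$ that fix $\overline\Q$. Hence an algebraic statement about them may be checked at any one of them.

\subsection{Libration points}

Fix a solution with nonzero masses. For a further point $q=(z,w)$ put $u_j=z-z_j$ and $v_j=w-w_j$. Let $\Sigma$ be the irreducible surface of all $(z,w,(r_j))$ with $r_j^2=u_jv_j\ne0$. On $\Sigma$ define
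\[
V=\tfrac12zw+\sum_j\frac{m_j}{r_j},\qquad
E=2(V_w,V_z)=q-\sum_jm_j(q-q_j)r_j^{-3}.
\]
The \emph{libration points} are the critical points of $V$. A libration point is \emph{regular} if
\begin{equation}\label{eq:regular}
V_{zz}V_{ww}-V_{zw}^2\ne0,\qquad V_{zz}V_{ww}\ne0,\qquad zw\ne0 .
\end{equation}
A body of mass zero lies at a libration point of the massive bodies. The linearization of \eqref{eq:complex} is then block triangular. Thus a point of $\Z_n$ is nondegenerate if its massive part is nondegenerate and its massless bodies lie at nondegenerate libration points.

A \emph{row} is a line $z=\text{const}$ and a \emph{column} is a line $w=\text{const}$. The \emph{lines of body $j$} are its row and its column. A point of $\Sigma$ is \emph{row-critical} if $V_w=0$, and \emph{column-critical} if $V_z=0$. The equation $V_w=0$ reads
\begin{equation}\label{eq:row}
z=\sum_jm_ju_j^{-1/2}v_j^{-3/2}.
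\end{equation}
It shows that the row-critical points form a curve which is finite over $\C\setminus\{0,z_1,\dots,z_n\}$, and that each row contains only finitely many of them. The same holds for columns.

\begin{definition}\label{def:accessible}
The two-body family is \emph{accessible}. For $n\ge3$, a family is accessible if it contains a point at which one mass is zero and the other bodies form a generic point of an accessible family. For $n=3$ we require in addition that the massless body lie at a regular libration point.

A \emph{corner} of a family is a point at which exactly two masses are zero, the other bodies form a generic point of an accessible family, and both massless bodies lie at regular libration points.
\end{definition}

Since a corner is a point of $\Z_n$, its two massless bodies lie in different rows and in different columns.

\begin{lemma}[Compactness]\label{lem:compact}
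Let a sequence of solutions with nonzero masses converge to a point of $\Z_n$ at which all $z_j$ and $w_j$ are nonzero. Along any sequence of their libration points, $z$, $w$ and all the vectors $m_j(q-q_j)r_j^{-3}$ are bounded. In particular, $r_j$ stays away from zero if $m_j$ does.
\end{lemma}

\begin{proof}
With $f_j=m_j/r_j$, the equations are $w=\sum f_j/u_j$ and $z=\sum f_j/v_j$. Suppose $w\to\infty$ along a subsequence. Then $u_k\to0$ for exactly one $k$, and $f_k/u_k\sim w$. Hence $f_k/v_k\sim u_k\to0$, and the second equation gives $z\to0$. This contradicts $z_k\not\to0$. So $w$ is bounded, and likewise $z$.

After passing to a subsequence, at most one $u_j$ and at most one $v_k$ tend to zero. The terms of all other bodies are bounded. If only one body is involved, the equations bound its terms too. If $j\ne k$, they give
\[
f_j/u_j=O(1)+O(f_k),\qquad f_k/v_k=O(1)+O(f_j),
\]
and both quotients are again bounded. The last assertion follows because the product of the two components of $m_j(q-q_j)r_j^{-3}$ is $m_j^2r_j^{-4}$.
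\end{proof}

Let $\F$ be a family of dimension $n$, let $x$ be a generic point of it with all $z_j,w_j\ne0$, and let $T$ be a libration point of $x$. The \emph{libration family} $\LL$ of $(x,T)$ is the Zariski closure of this pair over $\overline\Q$; in the closure the $r_j$ are allowed to vanish. By Lemma~\ref{lem:compact}, the affine map $\LL\to\F$ is proper, hence finite, over the set where all $z_j,w_j\ne0$. The same lemma shows that $x$ has only finitely many libration points.

Near a nondegenerate point of this set $\F$ is smooth, so $\LL\to\F$ is open. Consequently an arc of masses through such a point lifts, after reparametrization, through any point of $\LL$ above it. Finally, each inequality in \eqref{eq:regular} holds at $T$ as soon as it holds at one point of $\LL$ with all $r_j\ne0$.

\subsection{A small mass on an isotropic line}

\begin{lemma}\label{lem:line}
Let
\[
V^\epsilon=V+\epsilon B+\epsilon\,g\,\bigl(w-\eta(\epsilon)\bigr)^{-1/2},
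\]
where $V(z,w)$, $B(z,w,\epsilon)$, $g(z,w,\epsilon)$ and $\eta(\epsilon)$ are holomorphic near $P=(z_0,w_0)$ and $\epsilon=0$. Assume $g\ne0$, $\eta(0)=w_0$ and $V_{zz}(P)\ne0$. If critical points of $V^\epsilon$ tend to $P$ as $\epsilon\to0$, then they are eventually nondegenerate, and $V^\epsilon_{zz}\to V_{zz}(P)$ along them. If $V_w(P)\ne0$, then $V^\epsilon_{ww}\to\infty$.

For functions of $w$ alone, nondegeneracy holds with no hypothesis on $V$.
\end{lemma}

\begin{proof}
Put $v=w-\eta(\epsilon)$ and $F=\epsilon gv^{-3/2}$. The critical equations are
\[
V_z=O(vF),\qquad V_w=\tfrac12F+O(vF).
\]
Thus $F$ is bounded, $\epsilon=O(v^{3/2})$, $w-w_0\sim v$ and $V_z(P)=0$. Solve $V_z=0$ for $z=\zeta(w)$ and put $h(w)=V(\zeta(w),w)$. Then $z-\zeta(w)=O(vF)$ and $h'(w)\sim F/2$. In particular $h'$ is not identically zero. If $d\ge0$ is its order at $w_0$, then $h''(w)=(d/2+o(1))F/v$. Moreover,
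\[
V^\epsilon_{zz}=V_{zz}+O(vF),\quad V^\epsilon_{zw}=V_{zw}+O(F),\quad
V^\epsilon_{ww}=V_{ww}+\tfrac34F/v+O(F).
\]
Since $V_{ww}-V_{zw}^2/V_{zz}=h''(w)+O(vF)$, we obtain
\[
V^\epsilon_{ww}-\frac{(V^\epsilon_{zw})^2}{V^\epsilon_{zz}}=\Bigl(\frac d2+\frac34+o(1)\Bigr)\frac Fv\ne0 .
\]
If $V_w(P)\ne0$, then $F\approx1$ and $V^\epsilon_{ww}\to\infty$. For a function of $w$ alone, add $(z-z_0)^2$ and apply what was just proved.
\end{proof}

\section{The libration points of two bodies}\label{sec:two}

Normalize $q_1=(0,0)$, $q_2=(1,1)$ and $r_{12}=1$. Then $\lambda=M$, and both coordinates of the center of mass equal $c=m_2/M$. The masses are generic. With $S_j=1-r_j^{-3}$ we have
\begin{equation}\label{eq:binary}
E=\sum_jm_jS_j(q-q_j),
\end{equation}
\[
V_{zz}=\tfrac34\sum_jm_jv_j^2r_j^{-5},\qquad V_{ww}=\tfrac34\sum_jm_ju_j^2r_j^{-5},\qquad
V_{zw}=\tfrac12M+\tfrac14\sum_jm_jr_j^{-3}.
\]
A libration point with $z\ne w$ satisfies $S_1=S_2=0$; we call it a \emph{Lagrange point}. If $z=w=x$, write $r_1=\sigma_1x$ and $r_2=\sigma_2(x-1)$ with $\sigma_j=\pm1$. The equation becomes
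\begin{equation}\label{eq:euler}
m_1\bigl(x-\sigma_1x^{-2}\bigr)+m_2\bigl(x-1-\sigma_2(x-1)^{-2}\bigr)=0 .
\end{equation}
If $x$ is transcendental, we call the point an \emph{Euler point}. If $x$ is algebraic, then $S_1=S_2=0$ and $x=e^{\pm\pi\mathrm i/3}$; these two points are \emph{exceptional}.

We shall use one special point of the rational curve \eqref{eq:euler}. Put
\begin{equation}\label{eq:x0}
x_0=\omega\quad\text{if }\sigma_1=1,\qquad x_0=-1\quad\text{if }\sigma_1=-1 .
\end{equation}
This is a simple root of \eqref{eq:euler} for $m_2=0$, and $|x_0-1|\ne1$.

\begin{lemma}\label{lem:binary}
The Lagrange and Euler points are regular. The exceptional points satisfy $V_{zz}V_{ww}\ne0$ and $z,w\ne c$.
\end{lemma}

\begin{proof}
If $S_1=S_2=0$, the coordinates are algebraic. Hence $V_{zz}V_{ww}\ne0$ and $z,w\ne c$ for generic masses. The Hessian determinant is $\frac9{16}m_1m_2(z-w)^2(r_1r_2)^{-5}$.

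At an Euler point put $A=\sum m_jr_j^{-3}$. Then $V_{zz}=V_{ww}=\frac34A$, and the determinant is $\frac12(A-M)(A+M/2)$. As $x\to\infty$ along \eqref{eq:euler} with $m_2=1$, we have $M\sim1/x$ and $A=O(x^{-3})$. So the determinant is not identically zero. At $x=x_0$ we have $A=M$ and $c=0$. So neither $A$ nor $x-c$ is identically zero.
\end{proof}

Let $P^*$ be a Lagrange point with $r_1=r_2=\omega^2$. Its coordinates are the two roots of $t^2-t+\omega$.

\begin{lemma}\label{lem:star}
The curve of row-critical points is irreducible. A row-critical point in the row of $P^*$, other than $P^*$ itself, is not a libration point and does not lie in the column of $P^*$. The same statements hold with rows and columns exchanged.
\end{lemma}

\begin{proof}
The curve is $m_1zS_1+m_2(z-1)S_2=0$. It is the generic member of a pencil on the irreducible surface $\Sigma$, and the pencil has no fixed curve. Its components are therefore conjugate over $\overline\Q(m_1,m_2)$. The point $P^*$ is algebraic, so it lies on all of them. It is a smooth point of the curve, since $V_{ww}(P^*)\ne0$. Hence there is only one component.

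Write $P^*=(z,w)$ and let $(z,w')$ be row-critical. If $w'$ is transcendental, then $w'\ne w$, and the point is not a libration point because $z$ is algebraic. If $w'$ is algebraic, then $S_1=S_2=0$ there. Hence $w'=\omega^iw$ and $w'-1=\omega^j(w-1)$ for some $i,j\in\{0,1,2\}$. Unless $i=j=0$, this forces $w\in\{0,1,-\omega,-\omega^2\}$, and none of these is a root of $t^2-t+\omega$. For $i=j=0$ the point is $P^*$.
\end{proof}

\section{The libration points of three bodies}\label{sec:three}

The accessible three-body families are of two kinds. Through a Lagrange point passes a \emph{Lagrange family}. With $\lambda=M$ it consists of one fixed noncollinear triangle with all $r_{ij}^3=1$, carrying arbitrary masses. Through an Euler point passes an \emph{Euler family}. It is collinear, by the uniqueness of the family and the symmetry $z\leftrightarrow w$.

To describe the Euler families, put $z_i=w_i=x_i$ with $(x_1,x_2,x_3)=(0,1,\xi)$ and $\xi$ transcendental. The equations are
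\[
Km=\lambda(x_i-c)_{i},\qquad K_{ij}=-K_{ji}=\pm(x_i-x_j)^{-2}.
\]
The kernel of $K$ is spanned by $\kappa=(K_{23},K_{31},K_{12})$. Therefore $c=\sum\kappa_ix_i/\sum\kappa_i$ depends only on $\xi$. Direct substitution shows that the denominator is nonzero and that $c\ne x_1,x_2,x_3$.

For fixed $\xi$, the solutions $(m:\lambda)$ thus form a projective line $\Lambda$, which contains $(\kappa:0)$. Each $m_j$ vanishes at exactly one point of $\Lambda$. There $\lambda\ne0$, and the other two masses are nonzero because $c\ne x_i$ for all $i$. At that point body $j$ lies at an Euler point of the other two. In particular, every family of collinear triples with nonconstant shape is accessible.

\begin{lemma}\label{lem:triple}
Let $\LL$ be a libration family over an accessible three-body family. After relabeling, $\LL$ contains a point at which $m_3=0$, the masses $m_1,m_2$ are generic, body $3$ lies at a regular libration point of the binary, and one of the following holds.
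\begin{enumerate}[label=\textup{(\alph*)}]
\item $T$ is a regular libration point of the binary and lies on neither line of body $3$.
\item The family is an Euler family, and $T$ lies on exactly one line of body $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Lagrange families.} Formula \eqref{eq:binary} holds with three terms and fixed algebraic $q_j$. Consider the rank of the three vectors $S_j(q-q_j)$ at the generic point of $\LL$.

If the rank is two, then $T$ determines the mass ratios. So $T$ is a generic point of $\Sigma$, and we may specialize it to a transcendental point of the line $q_1q_2$. There $m_3=0$ and $T$ is an Euler point, which gives (a).

If the rank is one, then $T$ is not algebraic, since the masses are generic. But then exactly two of the $S_j$ are nonzero, and $T$ lies on the line through two bodies and on a circle about the third. This leaves only finitely many algebraic points, a contradiction.

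If the rank is zero, then $T$ is fixed and all $S_j$ vanish. We may put $m_3=0$, and need only check that $T$ is not exceptional for the binary. Suppose it is. Then $q_1,q_2,T$ are collinear, with coordinates $y_1,y_2,y_3$ forming an equilateral triangle of side one in $\C$. Their squared distances $s_j=(z_3-y_j)(w_3-y_j)$ from body $3$ are cube roots of unity and satisfy
\[
\sum_j\frac{s_j}{\prod_{k\ne j}(y_j-y_k)}=1 .
\]
The left side is a number of modulus one times a sum of three cube roots of unity. Its modulus is $0$, $\sqrt3$ or $3$, a contradiction.

\emph{Euler families.} Fix $\xi$. Let $\Gamma\to\Lambda$ be the smooth complete model of an irreducible curve in $\LL$ through a generic point.

Suppose first that $T$ is collinear, with $z=w=x$ and $r_k=\tau_k(x-x_k)$, where $\tau_k=\pm1$. Its equation is
\begin{equation}\label{eq:collinear}
\sum_km_k\tau_k(x-x_k)^{-2}=\lambda(x-c).
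\end{equation}
If this holds on all of $\Lambda$, then $T$ is a libration point of the pairs $\{1,2\}$ and $\{1,3\}$. It cannot be exceptional for both, since $\xi$ is transcendental, and (a) follows.

Otherwise $\Gamma$ is the $x$-line, and \eqref{eq:collinear} determines the point of $\Lambda$. It suffices to find an Euler point $x\ne\xi$ of the pair $\{1,2\}$, with signs $\tau_1,\tau_2$, at which \eqref{eq:collinear} fails for $(\kappa:0)$. Let $\xi\to1$. At the point $m_3=0$ of $\Lambda$ we then have $m_2/m_1\to0$, by \eqref{eq:euler}. So there is an Euler point $x$ tending to the number $x_0$ of \eqref{eq:x0} for the sign $\tau_1$. Since $\kappa_1\to\infty$ while $\kappa_2,\kappa_3$ stay bounded, $\sum\kappa_k\tau_k(x-x_k)^{-2}\to\infty$. This gives (a).

Suppose finally that $z\ne w$. The equations of $T$ are then
\begin{equation}\label{eq:noncollinear}
\sum_km_kr_k^{-3}=\lambda,\qquad \sum_km_k(x_k-c)r_k^{-3}=0 .
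\end{equation}
If $z$ and $w$ were both constant on $\Gamma$, then $T$ would be a Lagrange point of $\{1,2\}$ and of $\{1,3\}$, so $\xi^3=\pm1$. Hence we may assume that $z$ is not constant.

We claim that $z=x_j$ only where $m_j=0$. Let $z\to x_j$ with $m_j\not\to0$. If $w$ does not tend to another $x_k$, then the $j$th term dominates the second sum in \eqref{eq:noncollinear}, which is impossible. If $w\to x_k$ with $k\ne j$, then the term of the third body is bounded. The two equations then bound $m_jr_j^{-3}$, although $r_j\to0$. This proves the claim, and the same holds for $w$.

Assume that (b) never occurs. Then $u_j=z-x_j$ and $v_j=w-x_j$ have the same zeros on $\Gamma$. Near such a zero,
\[
m_j(u_j,v_j)r_j^{-3}=E(T)+O(m_j),
\]
where $E$ belongs to the other two bodies. On every sheet, the value of $E$ at $q_j$ is a multiple of $(1,1)$. If it is nonzero, then $u_j\sim v_j$. If it is zero, then $q_j$ is an Euler point on that sheet. Since the left side is bounded, $m_j=O((|u_j|+|v_j|)^2)$. Taking the skew product with $(u_j,v_j)$ gives
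\[
V_{zz}u_j^2-V_{ww}v_j^2=O\bigl((|u_j|+|v_j|)^3\bigr),
\]
so $u_j\approx v_j$ by Lemma~\ref{lem:binary}.

Thus $u_j$ and $v_j$ always vanish to the same order. The function $u_1v_2/(u_2v_1)$ has neither zeros nor poles on $\Gamma$. At a point where $z=w=x_3$ it equals one. It is therefore identically one, which means $z=w$. This contradiction proves (b).
\end{proof}

\begin{proposition}\label{prop:three}
At a generic point of an accessible three-body family, every libration point is regular.
\end{proposition}

\begin{proof}
In case (a) of Lemma~\ref{lem:triple} this is immediate. In case (b), suppose that $T=(\xi,w)$ with $w\ne\xi$, where $\xi$ is the position of body $3$. By Lemma~\ref{lem:compact}, the contribution of body $3$ to $V_w$ tends to zero with $m_3$. So $T$ is row-critical for the binary:
\[
m_1\xi(1-r_1^{-3})+m_2(\xi-1)(1-r_2^{-3})=0 .
\]
It is not a libration point, since $\xi$ is transcendental and $w\ne\xi$.

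We show that $V_{ww}(T)\ne0$ and $w\ne c$. Both are algebraic conditions along a curve over the $\xi$-line. Fix $m_1$ and let $\xi\to x_0$, as in \eqref{eq:x0}. Then $m_2\to0$, the position $\xi$ is holomorphic in $m_2$, and $c\to0$. The displayed equation shows that $w$ has a finite nonzero limit $w_0$, so $w\ne c$. If $w_0\ne1$, then $V_{ww}\to\frac34m_1x_0^2r_1^{-5}\ne0$. If $w_0=1$, then $V_{ww}\ne0$ by the one-variable case of Lemma~\ref{lem:line}.

Now apply Lemma~\ref{lem:line}, with $z$ and $w$ exchanged and $\epsilon=m_3$. It gives nondegeneracy and $V_{zz}V_{ww}\ne0$ for small $m_3\ne0$. Both coordinates of $T$ differ from $c$.
\end{proof}

\section{The libration points near a corner}\label{sec:corner}

Theorem~\ref{thm:main} will follow by induction from three statements about an accessible family $\F$ of $n$ bodies.
\begin{itemize}
\item[$(A_n)$] The generic points of $\F$ are nondegenerate, and all their coordinates $z_j,w_j$ are nonzero.
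\item[$(B_n)$] If $n\ge4$, then $\F$ has a corner.
\item[$(C_n)$] If $n\ge3$, then all libration points of the generic points of $\F$ are regular.
\end{itemize}
In this section and the next, these statements are assumed for fewer than $n$ bodies.

Consider a corner of a family of at most $n$ bodies. Let $a,b$ be its massless bodies and $S$ the set of the others. The corner is nondegenerate and its coordinates are nonzero. Keep the masses in $S$ fixed. All positions are then holomorphic functions of $(m_a,m_b)$ near $(0,0)$. For $m_b=0$ and small generic $m_a$, the bodies in $S\cup\{a\}$ form a generic point of an accessible family, and the same holds with $a$ and $b$ exchanged.

\begin{lemma}\label{lem:alternative}
Let $\LL$ be a libration family over a family with a corner. After exchanging $a$ and $b$ if necessary, one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
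\item $\LL$ contains a point near the corner with $m_b=0$ and $m_a$ small and generic, at which $T$ lies on neither line of $b$.
\item $\LL$ contains a point over the corner with $T=(z_a,w_b)$. Through it pass an arc with $m_b=0$ on which $T$ lies in the column of $b$, and an arc with $m_a=0$ on which $T$ lies in the row of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a point of $\LL$ over the corner, and lift the two coordinate axes of the $(m_a,m_b)$-plane through it. If (i) fails for both labelings, then $T$ lies on a line of $b$ along the first arc and on a line of $a$ along the second. Since $z_a\ne z_b$ and $w_a\ne w_b$, one of these lines is a row and the other is a column.
\end{proof}

\begin{proposition}\label{prop:C}
For $n\ge4$, statement $(B_n)$ implies $(C_n)$.
\end{proposition}

\begin{proof}
In case (i), $T$ is a libration point of $S\cup\{a\}$, so it is regular by $(C_{n-1})$.

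Consider case (ii), and let $T'$ denote the point $T$ on the arc $m_b=0$. By Lemma~\ref{lem:compact}, the contribution of $b$ to $V_z$ tends to zero with $m_b$. So $T'$ is a critical point of the restriction of the potential of $S\cup\{a\}$ to the column of $b$. As a function of $z$, this restriction has the form considered in the one-variable case of Lemma~\ref{lem:line}, with $\epsilon=m_a$. Therefore $V_{zz}(T')\ne0$ for small $m_a\ne0$.

Fix such an $m_a$ and apply Lemma~\ref{lem:line} again, now in two variables and with $\epsilon=m_b$. For small $m_b\ne0$, the libration point is nondegenerate and has $V_{zz}\ne0$. The other arc gives $V_{ww}\ne0$ in the same way. Finally $zw\ne0$, because $z_aw_b\ne0$ at the corner.
\end{proof}

\section{The exchange of small masses}\label{sec:exchange}

Suppose that a massless body $l$ is held at the crossing $(z_a,w_b)$ of Lemma~\ref{lem:alternative}(ii). We shall see that, when the three small masses are comparable, $l$ can move over the whole surface $\Sigma$ of the other bodies. Meanwhile $a$ remains in its row and $b$ in its column. When $l$ reaches a libration point, the masses of $a$ and $b$ become negligible compared with that of $l$. The first lemma chooses that libration point.

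\subsection{The choice of a libration point}

\begin{lemma}\label{lem:target}
Fix a generic point of an accessible family of fewer than $n$ bodies. Let $Y\subset\Sigma^3$ be an irreducible closed surface of triples $(P_l,P_a,P_b)$ such that
\[
z(P_a)=z(P_l),\quad V_w(P_a)=0,\qquad w(P_b)=w(P_l),\quad V_z(P_b)=0 .
\]
Then $Y$ contains a triple such that $P_l$ is a regular libration point, $P_a$ and $P_b$ are not libration points, $w(P_a)\ne w(P_l)$, and $z(P_b)\ne z(P_l)$.
\end{lemma}

\begin{proof}
By \eqref{eq:row}, the projection $Y\to\Sigma$ to $P_l$ is finite and surjective over $zw\ne0$. We choose a regular libration point $P$ and a triple above it. If we move $P_l$ in its column, along an irreducible curve in $Y$ through this triple, then $P_b$ stays fixed, because it ranges over a finite set. If we move $P_l$ in its row, then $P_a$ stays fixed. So the two points can be adjusted independently, and by symmetry it is enough to treat $P_a$.

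\emph{Two bodies.} Take $P=P^*$. By Lemma~\ref{lem:star}, any $P_a\ne P^*$ has the required properties. Suppose $P_a=P^*$. The chosen curve in $Y$ covers the curve $\Sigma\cap\{w=w(P^*)\}$. It is unramified at our triple, since $V_{ww}(P^*)\ne0$.

On the other hand, let $z\to z_1$. By \eqref{eq:row}, either $w(P_a)-w_2\approx(z-z_1)^{1/3}$ or $w(P_a)\approx(z-z_1)^{-1/3}$. On the base curve, $z-z_1$ vanishes to order two. So the covering has degree at least three, and there is a second triple above $P^*$. It has $P_a\ne P^*$.

\emph{Three or more bodies.} The family contains a point at which some mass $m_k$ is zero and body $k$ lies at a regular libration point of the others. The assertion is algebraic, so we may prove it at a nearby generic point with $m_k=\epsilon$ small. The positions differ from their limits by $O(\epsilon)$. Let $V^0,E^0$ belong to the other bodies at $\epsilon=0$, and put
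\[
z=z_k+\epsilon^{1/2}Z,\qquad w=w_k+\epsilon^{1/2}W,\qquad r_k=\epsilon^{1/2}R .
\]
Each choice of signs for the other distances gives a sheet near $q_k$. If $(e_1,e_2)$ is the value of $E^0$ at $q_k$ on that sheet, the libration equations converge, for bounded $Z$ and $W$, to
\begin{equation}\label{eq:model}
ZR^{-3}=e_1,\qquad WR^{-3}=e_2,\qquad R^2=ZW .
\end{equation}
On the sheet of body $k$ we have $e_1=e_2=0$. Reverse the sign of one distance $r_j$. Then $(e_1,e_2)=2m_jq_{kj}r_{kj}^{-3}$ has two nonzero components. So \eqref{eq:model} has a solution $(Z_0,W_0)$, and it is nondegenerate because the Hessian determinant of $(ZW)^{-1/2}$ never vanishes. It continues to a regular libration point $P$.

Consider the row-critical points whose $Z$ lies on the circle through $P$ centered at $Z=0$. As $\epsilon\to0$ they are of two kinds. For the \emph{inner} ones, $W$ approaches a simple root of $ZW^3=e_1^{-2}$, on a sheet with $e_1\ne0$. For the \emph{outer} ones, $W\to\infty$.

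An outer point does not lie in the column of $P$. We claim that it is not a libration point for small $\epsilon$. Otherwise Lemma~\ref{lem:compact} gives a sequence converging to a point $P'$. The two components of the force of body $k$ are $Fu_k/v_k=o(F)$ and $F=\epsilon u_k^{-3/2}v_k^{-1/2}$. Since $u_k\approx\epsilon^{1/2}$, while $v_k$ is bounded and $v_k/\epsilon^{1/2}\to\infty$, we have $F\to0$ and $\epsilon^{1/4}=O(F)$. Hence
\[
V^0_w=o(F),\qquad 2V^0_z\sim F,
\]
and $P'$ is a libration point of $V^0$. By Lemma~\ref{lem:binary} or the induction hypothesis, $V^0_{ww}(P')\ne0$. So $z$ and $V^0_w$ are local coordinates at $P'$, and
\[
V^0_z=O\bigl(|z-z(P')|+|V^0_w|\bigr)=O(\epsilon^{1/2})+o(F)=o(F).
\]
This is a contradiction.

An inner point in the row of $P$ has the required properties unless $W$ is close to $W_0$ or to $Z_0e_2/e_1$. Move $P_l$ in its column so that $Z$ goes twice around its circle. Then $P_l$ returns to $P$, while the limiting value of $W$ for an inner $P_a$ is multiplied by $e^{-4\pi\mathrm i/3}$. Repeating this loop gives three distinct limiting values, and one of them avoids both forbidden ones.
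\end{proof}

\subsection{The case of five or more bodies}

\begin{proposition}\label{prop:B5}
Statement $(B_n)$ holds for $n\ge5$.
\end{proposition}

\begin{proof}
By definition, $\F$ contains a point at which a massless body $l$ lies at a libration point $T$ of a generic point of an accessible family $\F_0$. This point is nondegenerate by $(A_{n-1})$ and $(C_{n-1})$. The family $\F$ contains every point of the corresponding libration family $\LL$ at which all $r_j\ne0$. By $(B_{n-1})$ the family $\F_0$ has a corner, and we apply Lemma~\ref{lem:alternative}.

In case (i) we obtain a point of $\F$ with $m_b=m_l=0$. Its massive part $S\cup\{a\}$ is accessible, and both massless bodies are regular by $(C_{n-2})$. This is a corner.

Consider case (ii). Keep the masses in $S$ fixed, and introduce
\[
\rho=r_{al},\quad \tau=\frac{r_{bl}}{r_{al}},\quad
\alpha=\frac{m_a}{r_{al}^3},\quad\beta=\frac{m_b}{r_{bl}^3},\quad
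\gamma=\frac{m_l}{r_{al}^3},\quad\gamma'=\frac{m_l}{r_{bl}^3}.
\]
We use these as coordinates, together with the positions and the remaining distances. We work on the open set where $w_a\ne w_l$, $z_b\ne z_l$, and all distances other than $r_{al},r_{bl}$ are nonzero. There
\[
z_a-z_l=\frac{\rho^2}{w_a-w_l},\qquad w_b-w_l=\frac{\tau^2\rho^2}{z_b-z_l},\qquad \gamma=\tau^3\gamma' .
\]
Let $E$ be formed from the bodies in $S$ at their current positions. The equations of the three small bodies are
\begin{equation}\label{eq:chart}
\begin{aligned}
E(q_l)&=\alpha\,q_{la}+\beta\,q_{lb},\\
E(q_a)&=\gamma\,q_{al}+m_b\,q_{ab}r_{ab}^{-3},\\
E(q_b)&=\gamma'q_{bl}+m_a\,q_{ba}r_{ab}^{-3}.
\end{aligned}
\end{equation}

In $\LL$, let $m_b\to0$ and then $m_a\to0$, following the first arc in (ii). Then $\gamma=\gamma'=0$, $\tau\to0$ and $\rho\to0$, while $\alpha$ and $\beta$ stay bounded by Lemma~\ref{lem:compact}. So we obtain a limit point with $\rho=0$ in these coordinates. It lies in an irreducible three-dimensional variety $\W$, which is the closure of a component of the part of $\F$ with the given masses in $S$.

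Let $D$ be a component of $\W\cap\{\rho=0\}$ through this point. It has dimension two. On $D$ the three small masses vanish. The configuration $S$ is therefore constant on $D$, being an isolated solution. Equations \eqref{eq:chart} become
\begin{equation}\label{eq:limit}
\begin{gathered}
z_a=z_l,\quad V_w(q_a)=0,\qquad w_b=w_l,\quad V_z(q_b)=0,\\
2V_z(q_l)=\alpha w_{la},\quad 2V_w(q_l)=\beta z_{lb},\quad
2V_z(q_a)=\gamma w_{al},\quad 2V_w(q_b)=\gamma'z_{bl}.
\end{gathered}
\end{equation}
Thus the three points of $\Sigma$ determine $\alpha,\beta,\gamma,\gamma'$. They also determine $\tau^3$, except at the finitely many triples where $\gamma=\gamma'=0$. Hence the closure of the image of $D$ in $\Sigma^3$ is a surface $Y$ as in Lemma~\ref{lem:target}.

At the triple given by that lemma we have $\alpha=\beta=0$ and $\gamma\gamma'\ne0$. The triple satisfies our open conditions, so it comes from a point $y\in D$, at which $\tau\ne0$.

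The set $\W\cap\{\alpha=\beta=0\}$ contains a curve through $y$. By \eqref{eq:limit}, it meets $\rho=0$ only at $y$ in a neighborhood of $y$. So the curve has points near $y$ with $\rho\ne0$. These are points of $\F$ with $m_a=m_b=0$, and $m_l=\gamma\rho^3$ takes all small nonzero values along the curve. Choose a generic value.

As $\rho\to0$, the bodies $S\cup\{l\}$ converge to the configuration $S$ with $l$ at a regular libration point. They therefore form a generic point of an accessible family. The bodies $a$ and $b$ are regular by $(C_{n-2})$. We have found a corner.
\end{proof}

\subsection{The case of four bodies}

\begin{proposition}\label{prop:B4}
Statement $(B_4)$ holds.
\end{proposition}

\begin{proof}
As before, $\F$ contains the collision-free points of a libration family over an accessible three-body family. Case (a) of Lemma~\ref{lem:triple} gives a corner at once.

In case (b), we may assume that body $4$ lies in the row of body $3$ in the limit. Repeat the preceding construction with $S=\{1,2\}$, $a=3$ and $l=4$, omitting $b$ and the coordinates $\tau,\beta,\gamma'$. Now $\W$ is a surface. The set $D$ is a curve of pairs of row-critical points in a common row, with $w_3\ne w_4$.

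The curve of row-critical points is irreducible, by Lemma~\ref{lem:star}. So the closure of $D$ in $\Sigma^2$ contains a pair with $q_4=P^*$. Near $P^*$ that curve is a graph over $z$, and $w_3\ne w_4$ on $D$; hence $q_3\ne P^*$ for this pair. By Lemma~\ref{lem:star} the pair comes from a point of $D$ with $\alpha=0$ and $\gamma\ne0$.

The curve $\alpha=0$ in $\W$ then gives points of $\F$ with $m_3=0$, at which the bodies $1,2,4$ form a generic point of a Lagrange family. For a Lagrange family only case (a) of Lemma~\ref{lem:triple} occurs, and it gives a corner.
\end{proof}

\section{Completion of the induction}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement $(A_2)$ is elementary. Statement $(A_3)$ follows from it and Definition~\ref{def:accessible}, and $(C_3)$ is Proposition~\ref{prop:three}.

Let $n\ge4$, and assume the three statements for fewer bodies. An accessible family of $n$ bodies contains a point with one massless body. This point is nondegenerate and has nonzero coordinates, by $(A_{n-1})$ and $(C_{n-1})$. That gives $(A_n)$. Propositions~\ref{prop:B4} and~\ref{prop:B5} give $(B_n)$, and Proposition~\ref{prop:C} gives $(C_n)$.
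\end{proof}

\section{The physical families}\label{sec:physical}

The first lemma is of a well-known kind; compare \cite{Xia}.

\begin{lemma}\label{lem:real}
Take a sequence of solutions of \eqref{eq:cc}, with $c=0$ and $\lambda=1$. Suppose that one mass tends to zero and the others tend to positive limits. Then a subsequence converges to a collision-free point of $\Z_n$.
\end{lemma}

\begin{proof}
Suppose that the bodies split into two groups separated by a strip of width $d$. Summing the equations over either group shows that its center of mass has norm at most $Md^{-2}$. So $d$ is bounded, and hence so are the configurations.

Suppose that $J$ is a maximal set of at least two bodies with a common limit. Its total mass $m_J$ is bounded below. Let $c_J$ be its center of mass. Take the scalar product of the equations for $i\in J$ with $m_i(q_i-c_J)$ and sum. The field of the other bodies is Lipschitz near the limit, so
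\[
\sum_{i<j\in J}\frac{m_im_j}{r_{ij}}
=O\Bigl(\sum_{i\in J}m_i|q_i-c_J|^2\Bigr)
=O\Bigl(\frac1{m_J}\sum_{i<j\in J}m_im_jr_{ij}^2\Bigr).
\]
This is impossible when all these distances tend to zero.
\end{proof}

\begin{proposition}\label{prop:four}
Every noncollinear physical family of four bodies is accessible.
\end{proposition}

\begin{proof}
Take $\lambda=M$. We use Dziobek's equations \cite{Dziobek,Moeckel01}. Let $\Delta_i$ be the signed areas, so that $\sum\Delta_i=0$ and $\sum\Delta_iq_i=0$. A noncollinear central configuration has all $\Delta_i\ne0$, and there are nonzero real numbers $y_i$ such that
\begin{equation}\label{eq:dziobek}
r_{ij}^{-3}=1-y_iy_j,\qquad m_i\ \text{is proportional to}\ \Delta_i/y_i .
\end{equation}
Conversely, every planar configuration satisfying \eqref{eq:dziobek} is a solution. We label the bodies so that the signs of the $y_i$ are $(+,-,+,-)$ or $(+,+,+,-)$.

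Planarity is the vanishing of the Cayley--Menger determinant. Its derivative with respect to $r_{ij}^2$ is a fixed nonzero multiple of $\Delta_i\Delta_j$. Its derivative with respect to $y_i$ is therefore a fixed nonzero multiple of
\[
\Delta_i\sum_{j\ne i}\Delta_jy_jr_{ij}^5\ne0 .
\]
So the solutions form a smooth hypersurface in $y$-space. Let $\mathcal Y$ be the irreducible complex threefold of configurations and numbers $y_i$ that contains our real branch.

Keep $y_2,y_3$ fixed and decrease $y_1$. Then $y_4$ decreases too. The triangle inequality for the bodies $2,3,4$ keeps $y_4$ bounded and keeps all distances in a compact subset of $(0,\infty)$. Hence we reach a point where $y_1=0$ or some $\Delta_i=0$.

In each case we find a surface in $\mathcal Y$ on which one $\Delta_i$ vanishes and the other three $y_j$ vary in a set of dimension two. At its generic point $m_i=0$. The other three bodies are collinear, and their shape and the ratio $M/\lambda$ at fixed shape vary independently. By Section~\ref{sec:three} they form a generic point of an Euler family, which proves the proposition.

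Suppose first that $y_1>0$ and $\Delta_i=0$. Distances between bodies of equal sign exceed one, and the other distances are less than one. For both sign patterns this is impossible on a line. So the other three areas are nonzero. On the surface $\Delta_i=0$, the sum $\sum_{j\ne i}\Delta_jr_{ij}^2$, divided by one of these areas, depends only on the collinear triple. Its derivative with respect to $y_i$ is a nonzero multiple of $\sum_{j\ne i}\Delta_jy_jr_{ij}^5\ne0$. Thus $y_i$ is locally determined by the other three $y_j$, which must therefore vary in dimension two.

Suppose next that $y_1=0$. On the surface $\mathcal Y\cap\{y_1=0\}$ through our point, the bodies $2,3,4$ lie on the unit circle about body $1$. Their distances determine $y_2,y_3,y_4$ up to sign. So this surface is dense in the space of such triples. It contains a curve on which bodies $2$ and $3$ are antipodal while body $4$ moves. On this curve $\Delta_4=0$, and
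\[
\frac{y_2}{y_3}=\frac{1-r_{24}^{-3}}{1-r_{34}^{-3}}
\]
is not constant. Take a component of $\mathcal Y\cap\{\Delta_4=0\}$ containing the curve. It does not lie in $y_1=0$, where $\Delta_4=0$ defines only a curve. So $(y_1,y_2,y_3)$ varies in dimension two on it. The total mass is nonzero there, since $m_1$ dominates near $y_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:physical}]
The collinear central configurations of a given ordering exist, are unique, and are nondegenerate for all positive masses \cite{Moulton,Lectures}. They therefore lie on one family. By Lemma~\ref{lem:real}, this family contains a point with one zero mass over a generic collinear configuration. Real libration points of a binary are not exceptional, so induction shows that the family is accessible. Lagrange's triangle lies on a Lagrange family. Together with Proposition~\ref{prop:four}, this proves (i).

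Suppose that all physical families of $k-1$ bodies are accessible, and that a family of $k$ bodies reaches a face. By Lemma~\ref{lem:real}, it contains a point with one zero mass over a generic point of a physical family. So it is accessible. Under the hypothesis of (ii), all physical families of $n$ bodies are therefore accessible. By Theorem~\ref{thm:main}, no generic positive mass vector admits a degenerate central configuration. The masses that do admit one form a semialgebraic set defined over $\Q$. Having no generic point, this set lies in a proper algebraic subset. This proves (ii).

For (iii), let $m_5\to0$. By Lemma~\ref{lem:real}, every sequence of central configurations has a collision-free limit point. This point is nondegenerate by (i), $(A_4)$ and $(C_4)$. Since nondegeneracy is an open condition, (iii) follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} A. Albouy and V. Kaloshin, \emph{Finiteness of central configurations of five bodies in the plane}, Ann. of Math. (2) \textbf{176} (2012), 535--588.
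\bibitem{AM} K. Aquino-Michaels, \emph{Generic finiteness of planar central configurations for every number of bodies}, preprint (2026), doi:10.5281/zenodo.24371245.
\bibitem{Chandler} J. Chandler, \emph{A formal proof of generic finiteness of planar Newtonian central configurations for any number of bodies}, preprint (2026), doi:10.5281/zenodo.24700014.
\bibitem{Chazy} J. Chazy, \emph{Sur certaines trajectoires du probl\`eme des $n$ corps}, Bull. Astron. \textbf{35} (1918), 321--389.
\bibitem{CT} Z. Chen and Z. Tong, \emph{Finiteness of planar central configurations of five bodies for all positive masses: On Smale's sixth problem}, arXiv:2610.16107.
\bibitem{Dziobek} O. Dziobek, \emph{\"Uber einen merkw\"urdigen Fall des Vielk\"orperproblems}, Astron. Nachr. \textbf{152} (1900), 33--46.
\bibitem{HM} M. Hampton and R. Moeckel, \emph{Finiteness of relative equilibria of the four-body problem}, Invent. Math. \textbf{163} (2006), 289--312.
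\bibitem{LL5} K. Liu and Y. Liu, \emph{Finiteness of planar central configurations of five bodies with positive masses}, arXiv:2610.28168.
\bibitem{LLN} K. Liu and Y. Liu, \emph{Generic finiteness of planar central configurations in the Newtonian $N$-body problem}, arXiv:2612.21783.
\bibitem{Moeckel01} R. Moeckel, \emph{Generic finiteness for Dziobek configurations}, Trans. Amer. Math. Soc. \textbf{353} (2001), 4673--4686.
\bibitem{Lectures} R. Moeckel, \emph{Lectures on central configurations}, lecture notes, Centre de Recerca Matem\`atica, 2014.
\bibitem{Moulton} F. R. Moulton, \emph{The straight line solutions of the problem of $n$ bodies}, Ann. of Math. (2) \textbf{12} (1910), 1--17.
\bibitem{Palmore} J. I. Palmore, \emph{Measure of degenerate relative equilibria. I}, Ann. of Math. (2) \textbf{104} (1976), 421--429.
\bibitem{Smale71} S. Smale, \emph{Problems on the nature of relative equilibria in celestial mechanics}, Manifolds--Amsterdam 1970, Lecture Notes in Math. 197, Springer, 1971, 194--198.
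\bibitem{Smale98} S. Smale, \emph{Mathematical problems for the next century}, Math. Intelligencer \textbf{20} (1998), no.~2, 7--15.
\bibitem{Tomar5} T. S. Tomar, \emph{Smale's sixth problem for five bodies in the plane, with a proof formalized in Lean}, arXiv:2610.13100.
\bibitem{Tomar6} T. S. Tomar, \emph{Finiteness of central configurations of six bodies in the plane for all positive masses}, arXiv:2612.44272.
\bibitem{Xia} Z. Xia, \emph{Central configurations with many small masses}, J. Differential Equations \textbf{91} (1991), 168--179.
\end{thebibliography}
\end{document}
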